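\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Specified homogenization of hyperbolic systems at a junction\\
and application to switching valves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider systems of two conservation laws on the branches of a junction, in the subsonic regime, with a coupling condition that alternates between two laws with period $\eps$. For small Lipschitz data at rest near the junction, we construct entropy solutions on a time interval independent of $\eps$. We prove that they converge, at an algebraic rate, to the solution of a problem with a single autonomous coupling condition. The oscillations created at the junction do not become small with $\eps$: the solutions carry of the order of $1/\eps$ shocks and their total variation is unbounded. The effective condition is read off a time-periodic corrector with infinitely many shocks. This extends specified homogenization to systems that have neither a comparison principle nor an $L^1$ contraction. As an application, a valve that opens and closes rapidly in a gas pipe is shown to act as a resistance, which we compute to leading order.
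\end{abstract}

\noindent\textbf{Keywords:} specified homogenization, junction condition, system of conservation laws, time-periodic corrector, shock waves.

\section{Introduction}

\subsection{Setting of the general problem}

We are interested in the limit as $\eps\to0$ of solutions $U^\eps$ of $N\ge1$ systems of two conservation laws
\begin{equation}\label{eq:cl}
\partial_tU^i+\partial_xf^i(U^i)=0\quad\text{for }(t,x)\in(0,T)\times(0,+\infty),\quad i=1,\dots,N,
\end{equation}
with initial datum $U_0$, coupled at $x=0$ by a condition that is $\eps$-periodic in time. The $N$ half-lines are the branches of a junction. The fluxes satisfy the following assumptions.
\begin{itemize}
\item[\textbf{(A1)}] (Subsonic regime) Each $f^i$ is smooth near $0\in\R^2$, and the eigenvalues of $Df^i$ are $-\mu^i<0<\lambda^i$.
\item[\textbf{(A2)}] (Genuine nonlinearity) The field of speed $\lambda^i$ is genuinely nonlinear.
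\end{itemize}
We identify $U^i$ with a pair of Riemann coordinates $(r^i,s^i)$ vanishing at the origin. Omitting the index $i$, Lipschitz solutions satisfy
\begin{equation}\label{eq:diag}
r_t+\lambda(r,s)r_x=0,\qquad s_t-\mu(r,s)s_x=0,
\end{equation}
and we can assume that $\lambda_r>0$. The \emph{outgoing} invariant $r$ travels away from the junction and the \emph{incoming} invariant $s$ travels towards it. Given $\theta\in(0,1)$, the junction condition for the vectors $r=(r^i)$ and $s=(s^i)$ is
\begin{equation}\label{eq:bc}
r(t,0)=\Phi\Big(\frac t\eps,s(t,0)\Big),\qquad
\Phi(\tau,\cdot)=\begin{cases}\Phi_0&\text{if }\tau\in[0,\theta)+\Z,\\ \Phi_1&\text{if }\tau\in[\theta,1)+\Z.\end{cases}
\end{equation}
\begin{itemize}
\item[\textbf{(A3)}] (Common rest state) The maps $\Phi_0,\Phi_1\colon\R^N\to\R^N$ are Lipschitz continuous and vanish at $0$.
\item[\textbf{(A4)}] (Every branch feels the switch) There is $c_0>0$ such that $D:=\Phi_0-\Phi_1$ satisfies $|D^i|\ge c_0|D|$ for all $i$.
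\end{itemize}
The last assumption is void if $N=1$. The two laws need not be close to each other, and no dissipativity is required.

Each switch creates a discontinuity. We recall from \cite[Chapter 8]{daf} that two nearby states $(r^-,s^-)$, on the left, and $(r^+,s^+)$, on the right, are joined by a Lax shock of the $\lambda$-family with speed $\Lambda$ exactly when
\begin{equation}\label{eq:rh}
a:=r^--r^+>0,\qquad s^--s^+=\psi\,a^3,\qquad \Lambda=\tfrac12(\lambda^-+\lambda^+)+O(a^2).
\end{equation}
Here $\psi$ and $\Lambda$ are given smooth functions of $(r^-,r^+,s^+)$. We call $a$ the \emph{strength} of the shock.

\begin{definition}[Regular solution]
A \emph{regular solution} satisfies \eqref{eq:bc} and has the following structure on each branch. At each switching time at which $r(\cdot,0)$ jumps upward, a shock satisfying \eqref{eq:rh} leaves $x=0$, and these shocks never meet. At each switching time at which $r(\cdot,0)$ jumps downward, a centred rarefaction wave, or \emph{fan}, leaves $x=0$. In each region between shocks, $s$ is Lipschitz continuous, $r$ is Lipschitz continuous away from the centres of the fans, and \eqref{eq:diag} holds almost everywhere.
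\end{definition}
A regular solution is a weak solution of \eqref{eq:cl} that satisfies the Lax entropy condition.

\subsection{Main results}

\subsubsection*{Correctors and effective junction function}

The effective condition comes from a cell problem. One looks for a time-periodic solution with $\eps=1$ whose incoming invariant is prescribed at infinity.

\begin{theorem}[Correctors]\label{thm:corr}
Assume \textbf{\upshape(A1)--(A4)}. There exist $\eta_1,C>0$ with the following property. For each $b\in\R^N$ with $|b|\le\eta_1$, problem \eqref{eq:cl}, \eqref{eq:bc} with $\eps=1$ has a regular solution $W_b=(r_b,s_b)$, defined for all $t\in\R$ and $1$-periodic in $t$, such that
\begin{equation}\label{eq:decay}
|r_b-G(b)|\le C\min\Big(|D(b)|,\frac1x\Big),\qquad |s_b-b|\le C\min\Big(|D(b)|,\frac1x\Big)^2
\end{equation}
for some $G(b)\in\R^N$. The map $G$ is Lipschitz continuous and satisfies
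\begin{gather}
f^i(G^i(b),b^i)=\int_0^1f^i(W^i_b(t,0))\,dt,\label{eq:flux}\\
G(b)=\theta\,\Phi_0(b)+(1-\theta)\,\Phi_1(b)+O(|D(b)|^2).\label{eq:expand}
\end{gather}
\end{theorem}

We call $G$ the \emph{effective junction function}. If $D(b)\ne0$, the corrector has one shock per period on each branch, and each shock travels forever.

\subsubsection*{The convergence result}

\begin{theorem}[Homogenization]\label{thm:conv}
Assume \textbf{\upshape(A1)--(A4)}. There exists $\eta_0>0$ with the following property. Let $U_0$ vanish in a neighbourhood of $x=0$ and satisfy
\[\|U_0\|_\infty+T\Lip(U_0)\le\eta_0 .\]
Then \eqref{eq:cl} has a unique Lipschitz solution $\bar U=(\bar r,\bar s)$ on $[0,T]$ with datum $U_0$ and junction condition
\begin{equation}\label{eq:eff}
\bar r(t,0)=G(\bar s(t,0)).
\end{equation}
For all small $\eps$, problem \eqref{eq:cl}, \eqref{eq:bc} has a regular solution on $[0,T]$ with datum $U_0$. Every such solution $U^\eps$ satisfies
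\begin{equation}\label{eq:rate}
|U^\eps(t,x)-\bar U(t,x)|\le C\Big(\eps^{3/8}+\min\Big(1,\frac\eps x\Big)\Big),
\end{equation}
with $C$ independent of $\eps$.
\end{theorem}

\begin{remark}
The threshold $\eta_0$ does not depend on $\eps$. Up to a constant factor, $T$ is the classical existence time of Lipschitz solutions. Once a wave reaches the junction, $U^\eps(\cdot,0)$ oscillates with an amplitude close to $|D(\bar s(t,0))|$. The total variation of $U^\eps(t,\cdot)$ is then at least of order $|\log\eps|$ (Remark~\ref{rem:tv}), so the small $BV$ theory gives no uniform estimate. Near the junction, $U^\eps$ is described by the corrector (Remark~\ref{rem:layer}).
\end{remark}

\subsubsection*{Application to switching valves}

Consider the isentropic Euler equations on the real line,
\[\rho_t+(\rho u)_x=0,\qquad(\rho u)_t+(\rho u^2+p(\rho))_x=0,\]
near a state of rest $(\rho_0,0)$. The pressure is smooth, with $p'>0$ and $2p'+\rho p''>0$. A valve at $x=0$ is open during a fraction $\theta$ of each period $\eps$, and then $(\rho,u)$ is continuous across it. The rest of the time it is closed, and then $u(t,0^\pm)=0$.

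\begin{theorem}[Effective law of a valve]\label{thm:valve}
Theorems~\ref{thm:corr} and \ref{thm:conv} apply to this problem. In the limit, the mass flux $q=\rho u$ is continuous at $x=0$ and
\begin{equation}\label{eq:darcy}
p(\rho(t,0^-))-p(\rho(t,0^+))=2\,\frac{1-\theta}{\theta}\,c\,q+O(q^2),
\end{equation}
where $c=\sqrt{p'(\rho(t,0^+))}$ is the speed of sound.
\end{theorem}

\subsection{Gas flow interpretation of Theorem~\ref{thm:valve}}

For a single traffic light, Galise, Imbert and Monneau \cite{gim} found that the effective junction condition is a flux limiter, equal to the time average of the microscopic one. A flow below this threshold does not feel the light: the queue formed during a red phase is cleared during the next green phase.

A gas forms no queue, because sound carries each disturbance away from the valve. Accordingly there is no threshold in \eqref{eq:darcy}, and an arbitrarily small flux meets a resistance. Neither the open valve nor the closed one dissipates energy, whereas the effective valve does. The energy is lost in the shocks of the boundary layer.

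\subsection{Related results}

The problem of specified homogenization was put forward by Lions in his lectures at the Coll\`ege de France. For Hamilton--Jacobi equations, effective junction conditions were obtained in \cite{gim}, which is our starting point, and in \cite{at}. The limit problem in \cite{gim} is understood in the sense of \cite{im}. Later works treat point defects in higher dimension \cite{alb} and discrete traffic models \cite{fsz}. All of them rest on a comparison principle. Cardaliaguet, Forcadel and Monneau \cite{cfm} homogenize traffic lights for scalar conservation laws on three branches, using the $L^1$ contraction instead. For a system, Garavello and Marcellini \cite{gm} study the limit of fast lights in the Riemann problem for a two-phase traffic model. We know of no earlier result of this kind for gas dynamics, or for general systems of two conservation laws.

The scalar analogue of our corrector is the periodic boundary wave of Yuan \cite{yuan}. It is obtained by exchanging the roles of $t$ and $x$, which requires all characteristics to leave the boundary. In the subsonic regime this fails: the outgoing shocks modify the incoming invariant, which comes back and modifies the next shocks. Time-periodic solutions of systems on bounded intervals have been constructed without shocks \cite{qu} and with one transonic shock \cite{zqy}. Weakly nonlinear geometric optics, see \cite{cxz} for entropy solutions, deals with oscillations whose amplitude vanishes with their wavelength. For the Cauchy problem at a junction and for models of valves, see \cite{chs,cffr}.

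Several of our tools are classical. The decay of shocks like $1/t$, and the use of the cubic term in \eqref{eq:rh}, go back to Glimm and Lax \cite{gl}. The integrating factor in Lemma~\ref{lem:in} is due to Lax \cite{lax}, and Lemma~\ref{lem:area} is a form of Whitham's equal area rule \cite{whi}. What replaces the comparison principle is Proposition~\ref{prop:comp}, which shows that the feedback loop just described is a contraction. We also have to show that the shocks do not merge during about $1/\eps$ periods. For this, we apply the contraction to a solution and its translate by one period.

\subsection{Further extensions}

Our results have three limitations. They stop before the limit flow develops shocks of its own, they require data at rest near the junction, and they allow only two phases per period. In each of the excluded situations we expect shocks to merge, and we do not treat this. We do not discuss uniqueness among all weak entropy solutions, and we do not claim that the exponent $3/8$ is optimal.

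\subsection{Organization of the article}

In Section~\ref{sec:conv}, Theorem~\ref{thm:conv} is deduced from Theorem~\ref{thm:corr} and two propositions. Section~\ref{sec:struct} describes the solutions under a set of a priori bounds, and Section~\ref{sec:comp} compares two solutions. The a priori bounds are proved in Section~\ref{sec:sep}. Correctors are constructed in Section~\ref{sec:corr}, and Theorem~\ref{thm:valve} is proved in Section~\ref{sec:valve}. The appendix deals with local existence.

\paragraph{Notation.} We use the maximum norm over components and branches, and we usually omit the index of the branch. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Constants $C,c>0$ depend only on the data in \textbf{(A1)--(A4)} and on $\theta$, unless stated otherwise. Three parameters are fixed in this order: $M$ large, $\kappa$ small, and $\eta$ small. The constants $C,c$ do not depend on $\kappa$ or $\eta$. We set $\lambda_0=\lambda(0,0)$ and $k_0=\lambda_r(0,0)$. Dots denote time derivatives.

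\section{Proof of convergence}\label{sec:conv}

Most of the work is done at the scale of one period.

\begin{definition}
Let $0<\omega\le\eta^5$. An \emph{$\omega$-solution} is a regular solution with $\eps=1$, on a time interval $[0,t_*]$ with $t_*\le\eta/\omega$, whose datum $U_0=(r_0,s_0)$ satisfies
\begin{equation}\label{eq:data}
|U_0|\le\eta^2,\qquad\Lip(U_0)\le\eta\omega,\qquad U_0=0\ \text{ on }[0,\omega^{-4/5}].
\end{equation}
\end{definition}

Outgoing characteristics solve $\dot x=\lambda$ and incoming ones solve $\dot x=-\mu$. By the Lax inequalities, a backward outgoing characteristic never meets a shock, so $r$ is constant along it. Forward in time, it is \emph{alive} until a shock absorbs it. A backward incoming characteristic crosses the shocks transversally. If it starts from $(t,x)$, we denote by $y(t,x)$ its position at time $0$, and we set
\[B(t,x)=s_0(y(t,x)).\]

\begin{proposition}[Existence]\label{prop:ex}
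For every datum satisfying \eqref{eq:data}, there is an $\omega$-solution on $[0,\eta/\omega]$. Every $\omega$-solution satisfies $|s-B|\lesssim\omega+\min(1,x^{-2})$.
\end{proposition}

\begin{proposition}[Surviving characteristics]\label{prop:surv}
Consider an $\omega$-solution with $|s_0|\le\eta_1$. If an outgoing characteristic leaves $x=0$ at time $e\ge0$ on branch $i$ and is alive at time $t$, then the value $v$ of $r^i$ on it satisfies
\[|v-G^i(B(e,0))|\lesssim\omega^{3/8}+\min\Big(1,\frac1{t-e}\Big).\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
We take $\eta_0\le\eta_1\le\eta^2$ and $\omega=\eta\eps/T$. For small $\eps$, the change of variables $U(t,x)=U^\eps(\eps t,\eps x)$ turns regular solutions on $[0,T]$ into $\omega$-solutions on $[0,\eta/\omega]$. Hence $U^\eps$ exists by Proposition~\ref{prop:ex}. We apply the same proposition with both laws equal to a Lipschitz extension of $G$, decreasing $\eta_0$ if necessary. No discontinuity is created, and we get a Lipschitz solution $\bar U$ of the effective problem, with $|\bar s|\le\eta_0$.

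Let $\bar U$ be any such solution. We return to the original variables, and we now let constants depend on $T$ and $\Lip(\bar U)$. Follow the outgoing characteristic of $U^\eps$ backward from $(t,x)$. Set $\hat r(t,x)=G(B(e,0))$ if it reaches $x=0$ at a time $e\ge0$, and $\hat r(t,x)=r_0(z)$ if it reaches $t=0$ at a point $z$. By the two propositions,
\begin{equation}\label{eq:hat}
|U^\eps-(\hat r,B)|\lesssim\eps^{3/8}+\min(1,\eps/x).
\end{equation}
Let $\mathcal E(t)=\sup_x(|\hat r-\bar r|+|B-\bar s|)(t,x)$. Along an incoming characteristic of $U^\eps$, the function $B$ is constant and the derivative of $\bar s$ is $O(|U^\eps-\bar U|)$. Along an outgoing one, the same holds for $\hat r$ and $\bar r$. Both differences vanish at $t=0$, and at $x=0$ we have $|\hat r-\bar r|\lesssim|B-\bar s|$ since $G$ is Lipschitz continuous. Finally, the integral of $\min(1,\eps/x)$ along any characteristic is $O(\eps|\log\eps|)$. Therefore
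\[\mathcal E(t)\lesssim\eps^{3/8}+\int_0^t\mathcal E(t')\,dt' .\]
Gronwall's lemma and \eqref{eq:hat} give \eqref{eq:rate}, which also shows that $\bar U$ is unique.
\end{proof}

\section{Structure of the solutions}\label{sec:struct}

Let $U$ be an $\omega$-solution. We set
\[\sigma(t)=s(t,0)\in\R^N,\qquad\delta(t)=|D(\sigma(t))|.\]
We extend $U$ and $B$ by zero for $t<0$ and $x\le\omega^{-4/5}$. In this section and the next, the following bounds are \emph{assumed} up to time $t_*$.
\begin{itemize}
\item[\textbf{(B1)}] $|U|\le\eta$.
\item[\textbf{(B2)}] $|s_x|\le\omega+\eta(1+x)^{-2}$ away from the shocks.
\item[\textbf{(B3)}] $|\dot\sigma|\le\omega+\delta^2$ between switching times, and $|\sigma(t+1)-\sigma(t)|\le\omega$.
\item[\textbf{(B4)}] Two shocks on the same branch are at distance at least $\kappa$.
\end{itemize}
The solutions are only piecewise Lipschitz, so derivatives along characteristics are computed for almost every characteristic.

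\subsection{The trace at the junction}

The switching times are $t_{2n}=n$ and $t_{2n+1}=n+\theta$. We write $\delta_j=\delta(t_j-)$ and $d_j=\delta_j+\omega$, so that $d_j\lesssim\eta$. By \eqref{eq:rh}, the jump $a^i$ of $r^i(\cdot,0)$ at $t_j$ satisfies
\begin{equation}\label{eq:switch}
\sigma^i(t_j+)=\sigma^i(t_j-)+\psi\,\max(a^i,0)^3,\qquad a^i=\Phi^i_{\rm new}(\sigma(t_j+))-\Phi^i_{\rm old}(\sigma(t_j-)).
\end{equation}
By the contraction principle, this determines $\sigma(t_j+)$ as a function of $\sigma(t_j-)$, with Lipschitz constant $1+O(\eta^2)$. The jump of $\sigma$ is $O(\delta_j^3)$, and $a^i=\pm D^i(\sigma(t_j-))+O(\delta_j^3)$, where the sign alternates with $j$.

On an interval of bounded length, \textbf{(B3)} bounds the oscillation of $\sigma$ by $C(\omega+\max\delta^2)$. Since $\delta\lesssim\eta$, it follows that
\begin{equation}\label{eq:osc}
|\sigma(t)-\sigma(t_j-)|\lesssim\delta_j^2+\omega\quad\text{if }|t-t_j|\le10,\qquad d_j\lesssim\delta(t)+\omega(1+|t-t_j|)\quad\text{for all }t.
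\end{equation}
By \textbf{(A4)}, we can fix $M$ with the following property. Suppose that $\delta_j\ge M\Delta$ for some $\Delta\ge\omega$. Then each $D^i$ has a constant sign, and size $\asymp\delta_j$, within distance $\Delta$ of the set $\{\sigma(t):|t-t_j|\le10\}$. We call the switch $j$ \emph{strong} if $\delta_j\ge M\omega$. Around a strong switch, shocks and fans alternate on every branch.

\subsection{Outgoing characteristics}

We fix a branch. An outgoing characteristic leaving $x=0$ is given a \emph{label} $\xi$. It has an emission time $e(\xi)$, a value $v(\xi)$ of $r$, and a position $X(\xi,t)$. Labels are ordered by emission, and within a fan by decreasing value. An interval between two switching times is a \emph{plateau}. Around a strong switch, we call a plateau \emph{high} if it follows a shock and \emph{low} if it follows a fan. By \eqref{eq:osc}, $r(\cdot,0)$ is constant up to $O(\delta_j^2+\omega)$ on the plateaus of each type, and the two levels differ by a quantity $\asymp\delta_j$.

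\begin{lemma}[Two characteristics]\label{lem:two}
Consider two labels $\xi_1\le\xi_2$ that are alive at time $t$, with emission times $e_1\le e_2\le e_1+3$ and values $v_1,v_2$. Assume that at most one shock, of strength $a$, lies between them. Then
\[X(\xi_1,t)-X(\xi_2,t)=(1+O(\eta))\lambda_0(e_2-e_1)-(1+O(\eta))k_0(v_2-v_1)(t-e_2)+O\Big(\int_{e_2}^ta^3\Big).\]
\end{lemma}
\begin{proof}
The distance $w$ between the two characteristics is $(1+O(\eta))\lambda_0(e_2-e_1)$ at time $e_2$. Afterwards, by \textbf{(B2)} and \eqref{eq:rh},
\[\dot w=-(1+O(\eta))k_0(v_2-v_1)+gw+O(a^3),\qquad|g|\lesssim\omega+\eta(1+t-e_2)^{-2}.\]
We integrate this linear equation, using $\int|g|\lesssim\eta$.
\end{proof}

If the switch $j$ emits a shock, we denote its position by $\gamma_j(t)$, its strength by $a_j(t)$ and its traces by $r_j^\pm,s_j^\pm$. At time $t$ it absorbs a label $\xi_j^+$ from the front and a label $\xi_j^-$ from behind. They depend continuously on $t$, and their emission times satisfy $e_j^+\le t_j\le e_j^-$. We set
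\[A_j=e_j^--e_j^+,\qquad\beta_j(t)=\min\Big(d_j,\frac1{t-t_j}\Big),\]
and we call $t-t_j$ the \emph{age} of the shock.

\begin{lemma}[Strength of the shocks]\label{lem:str}
We have $A_j\le2$, $a_j\lesssim\beta_j$, $\int a_j^3\,dt\lesssim d_j^2$ and
\begin{equation}\label{eq:meet}
\lambda_0A_j=(1+O(\eta))\,k_0\,a_j\,(t-e_j^-)+O(d_j^2).
\end{equation}
\end{lemma}
\begin{proof}
We first work on the time interval on which $A_j\le3$. There, $a_j\lesssim d_j$ by \eqref{eq:osc}. Let $I(t)=\int_{t_j}^ta_j^3$. Lemma~\ref{lem:two}, applied to $\xi_j^\pm$, gives $a_j\,(t-e_j^-)\lesssim1+I$. Hence $a_j\lesssim\min(d_j,(1+I)/(t-t_j))$, and integrating the cube gives $I\lesssim d_j^2(1+I)$. Thus $I\lesssim d_j^2$, and the last three claims follow.

If $j$ is strong, the switches $j\pm2$ emit shocks, which characteristics cannot cross, so $A_j\le2$. If it is not, \eqref{eq:meet} gives $A_j\lesssim\omega(t-t_j)+\omega^2\lesssim\eta$. In both cases $A_j$ never reaches $3$.
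\end{proof}

For small $v$, let $(E^v,Q^v)$ be the smooth entropy pair determined by the Goursat problem
\[Q_r=\lambda E_r,\quad Q_s=-\mu E_s,\qquad E(v,s)=Q(v,s)=0,\quad E(r,0)=r-v;\]
see \cite[Chapter 12]{daf}. Since $(Q-\lambda E)_r=-\lambda_rE$, we have
\begin{equation}\label{eq:Q}
Q^v=(1+O(\eta))\lambda_0(r-v),\qquad Q^v-\lambda E^v=-(\tfrac12+O(\eta))k_0(r-v)^2 .
\end{equation}
The production of any smooth entropy in a shock is of third order in the strength \cite[Chapter 8]{daf}. We write it as $a^3\pi^v(r^-,r^+,s^+)$, where $\pi^v$ is smooth, uniformly in $v$.

\begin{lemma}[Equal areas]\label{lem:area}
For every shock $j$, every time $t$ and every $|v|\le\eta$,
\[\int_{e_j^+}^{e_j^-}Q^v(U(t',0))\,dt'=F(\xi_j^-)-F(\xi_j^+)+\Pi_j,\]
where $F(\xi)=(\frac12+O(\eta))k_0(v(\xi)-v)^2(t-e(\xi))$ and $\Pi_j=-\int_{t_j}^ta_j^3\pi^v\,dt'=O(d_j^2)$.
\end{lemma}
\begin{proof}
We integrate $E^v_t+Q^v_x$ over the triangle bounded by $x=0$ and the two characteristics $\xi_j^\pm$. This triangle contains no shock other than $j$. The flux through a characteristic is $\int(Q^v-\lambda E^v)\,dt'$, which is $-F(\xi)$ by \eqref{eq:Q}.
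\end{proof}

\begin{lemma}[Plateaus and slopes]\label{lem:slope}
\leavevmode
\begin{itemize}
\item[\upshape i)] If a label emitted at a time $e$ of a plateau is alive at time $t$, then
\[\delta(e)\lesssim\omega+\frac1{t-e},\qquad(\delta(e)^2+\omega)(t-e)\lesssim\eta .\]
\item[\upshape ii)] On such a characteristic, $|r_x|\lesssim\delta(e)^2+\omega$. In a fan emitted at time $e$, $k_0r_x=(1+O(\eta))/(t-e)$. On characteristics issued from $t=0$, $|r_x|\lesssim\eta\omega$.
\item[\upshape iii)] Next to the shock $j$ we have $|r_x|\lesssim\beta_j$. Moreover $|\dot r_j^\pm|\lesssim a_j\beta_j$.
\end{itemize}
\end{lemma}
\begin{proof}
i) The second bound follows from the first. For the first, we may assume that $t-e\ge3$ and that the switches near $e$ are strong. Suppose that the plateau is high, so that it follows a shock $j$. Then $\xi_j^-$ belongs to this plateau. If $\xi_j^+$ belongs to the preceding low plateau, then $\delta_j\lesssim a_j\lesssim1/(t-t_j)$. Otherwise $[e_j^+,e_j^-]$ contains the whole of that low plateau. Take $v=r_j^-$. Then $r(\cdot,0)-v\le-c\delta_j$ on the low plateau, and $r(\cdot,0)-v\le C(\delta_j^2+\omega)$ on the rest of $[e_j^+,e_j^-]$. Lemma~\ref{lem:area} gives
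\[\delta_j\lesssim\delta_j^2+\omega+a_j^2(t-e_j^+)\lesssim\delta_j^2+\omega+\frac1{t-t_j},\]
and the term $\delta_j^2$ can be absorbed. For a low plateau, we argue in the same way with the shock that follows it and $v=r_j^+$.

ii) For two close labels of a plateau, \textbf{(B3)} gives $|v_2-v_1|\lesssim(\delta(e)^2+\omega)(e_2-e_1)$. By i) and Lemma~\ref{lem:two}, their distance is
\begin{equation}\label{eq:plat}
(1+O(\eta))\lambda_0(e_2-e_1).
\end{equation}
This gives the first bound. The formula in a fan is Lemma~\ref{lem:two} with $e_1=e_2$. The last bound follows from the same differential equation and \eqref{eq:data}.

iii) If the shock is adjacent to a plateau, we use i) and ii). If it is adjacent to a fan, then $A_j\ge\min(\theta,1-\theta)$, and \eqref{eq:meet} gives $1/(t-e_j^-)\lesssim a_j\lesssim\beta_j$. Finally $\dot r_j^\pm=(\Lambda-\lambda^\pm)r_x$ and $\Lambda-\lambda^\pm=O(a_j)$.
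\end{proof}

\begin{remark}\label{rem:tv}
Suppose that $\delta\ge\delta_*>0$ during a time $c_*/\eps$, where $\delta_*$ and $c_*$ are fixed. By i) and \eqref{eq:meet}, a shock of age $m$ between $C/\delta_*$ and $c_*/\eps$ has strength $\asymp1/m$. The sum of these strengths is of order $|\log\eps|$.
\end{remark}

\subsection{Incoming characteristics}

Let $J_j=s_j^--s_j^+=\psi a_j^3$. The backward incoming characteristic from $(t,x)$ crosses each shock $j$ that is ahead of $x$ exactly once, at a time $\tau_j$, and it crosses no other shock. Therefore
\begin{equation}\label{eq:sum}
s(t,x)=B(t,x)+\sum_jJ_j(\tau_j).
\end{equation}
Put $m=t-t_j$. Since $\gamma_j(\tau_j)\asymp\tau_j-t_j$ and $\gamma_j(\tau_j)-x\asymp t-\tau_j$, we have
\begin{equation}\label{eq:age}
\tau_j-t_j\asymp m\quad\text{and}\quad m\gtrsim x .
\end{equation}
By Lemma~\ref{lem:slope} iii) and \textbf{(B2)}, at ages comparable to $m$,
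\begin{equation}\label{eq:Jdot}
|\dot J_j|\lesssim\beta_j^4+\beta_j^3\big(\omega+(1+m)^{-2}\big).
\end{equation}

\begin{lemma}[The incoming invariant]\label{lem:in}
We have $y_x\asymp1$ and $\Lip(B)\lesssim\eta\omega$. Moreover $|U|\lesssim\eta^2$ and
\[|s-B|\lesssim\omega+\min\Big(\delta(t),\frac1x\Big)^2,\qquad|s_x|\lesssim\eta\omega+\min\Big(\delta(t),\frac1x\Big)^3 .\]
\end{lemma}
\begin{proof}
By \eqref{eq:osc} and \eqref{eq:age}, $\beta_j(\tau_j)\lesssim\min(\eta,\ \delta(t)+\omega(1+m),\ 1/m)$. With $\nu=\min(\delta(t),1/x)$, the shocks in \eqref{eq:sum} therefore satisfy
\begin{equation}\label{eq:sums}
\sup\beta_j\lesssim\nu+\omega^{1/2},\quad\sum\beta_j^2\lesssim\eta,\quad\sum\beta_j^3\lesssim\nu^2+\omega,\quad\sum\beta_j^4\lesssim\nu^3+\omega^{3/2}.
\end{equation}
This gives the bound on $s-B$. Hence $|s|\lesssim\eta^2$, and $|r|\lesssim\eta^2$ by \eqref{eq:bc}.

Let $Z(t')$ be the derivative with respect to $x$ of the position of the characteristic at time $t'$. Choose a function $h(r,s)$ with $h_r=\mu_r/(\lambda+\mu)$. Between shocks, we have along the characteristic
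\[\dot s=0,\qquad\dot r=-(\lambda+\mu)r_x,\qquad\dot Z=-(\mu_rr_x+\mu_ss_x)Z .\]
So the derivative of $\log Z-h$ is $-\mu_ss_x$, whose integral is $O(\eta)$ by \textbf{(B2)}. At a shock, $Z^-/Z^+=(\Lambda+\mu^-)/(\Lambda+\mu^+)$, so $\log Z-h$ jumps by $O(a_j^2)$. By \eqref{eq:sums}, $Z=1+O(\eta)$. This proves the claims on $y$ and $B$, and shows that $|\partial\tau_j/\partial x|\lesssim1$. Differentiating \eqref{eq:sum} and using \eqref{eq:Jdot} and \eqref{eq:sums}, we obtain
\[|s_x|\lesssim\eta\omega+\sum|\dot J_j(\tau_j)|\lesssim\eta\omega+\nu^3+\omega^{3/2}.\qedhere\]
\end{proof}

In particular, the function $\bar\delta(t):=|D(B(t,0))|$ satisfies
\begin{equation}\label{eq:dbar}
\delta+\omega\asymp\bar\delta+\omega,\qquad\Lip(\bar\delta)\lesssim\eta\omega .
\end{equation}

\section{A comparison result}\label{sec:comp}

Let $U$ and $U'$ be an $\omega$-solution and an $\omega'$-solution satisfying \textbf{(B1)--(B4)}, each of them possibly translated in time by an integer. Primes refer to $U'$. Let
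\[\max(\omega,\omega')\le\Delta\le4\eta,\qquad R=\Delta^{-3/5}.\]
We assume that both solutions are defined on $\Omega=[T_0,T_1]\times[0,\ell]$, where $T_0=-\infty$ is allowed. We also assume that $\ell\ge C_1R$, with $C_1$ so large that waves of age at most $2R$ lie in $\{x\le\ell\}$.

If both solutions emit a shock at $t_j$ on a given branch, we call the interval between $\gamma_j(t)$ and $\gamma'_j(t)$ a \emph{gap}. We consider the property
\[(P_\Delta)\qquad|s-s'|\le\Delta\ \text{ in $\Omega$, outside the gaps.}\]
It implies $|\sigma-\sigma'|\le\Delta$. A \emph{tooth} is the region between two consecutive shocks, or between $x=0$ and the youngest shock.

\begin{lemma}[Comparison of two shocks]\label{lem:one}
Assume $(P_\Delta)$. Let $j$ be a shock of $U$ with $\delta_j\ge M\Delta$ and $t_j\ge T_0+10$. Then $j$ is also a shock of $U'$. For $t\le T_1$ and $m=t-t_j\le R$,
\begin{equation}\label{eq:one}
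|\gamma_j-\gamma_j'|\lesssim\Delta m(1+m)^{1/10},\qquad|r_j^\pm-r_j'^\pm|+|s_j^+-s_j'^+|\lesssim\Delta(1+m)^{1/10}.
\end{equation}
Moreover $|U-U'|\lesssim\Delta$ at the points that lie, for both solutions, in the tooth behind the shock $j$.
\end{lemma}
\begin{proof}
By the choice of $M$, both solutions have the same pattern of shocks and fans around $t_j$. We identify labels of plateaus by their emission time, and labels of fans by the fraction of the jump that they represent. Then $|v(\xi)-v'(\xi)|\lesssim\Delta$. Let $g=|\gamma_j-\gamma_j'|$. We argue on the maximal time interval on which $g\le\kappa/2$. Since $\Delta R^{11/10}=\Delta^{17/50}$ is much smaller than $\kappa$, estimate \eqref{eq:one} will show that this is no restriction.

\paragraph{Step 1: Common labels.}
Consider the tooth ahead of the shock $j$, or the one behind it. By \textbf{(B4)}, its versions for $U$ and $U'$ overlap, and their intersection meets no gap. If $z$ lies in the first version and $z'$ in the second, there is a point of the intersection between them. By $(P_\Delta)$ and \textbf{(B2)},
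\begin{equation}\label{eq:ss}
|s(t,z)-s'(t,z')|\le\Delta+\big(\Delta+\eta(1+\min(z,z'))^{-2}\big)|z-z'| .
\end{equation}
By Gronwall's lemma, a label of this tooth that is alive in both solutions satisfies
\begin{equation}\label{eq:XX}
|X(\xi,t)-X'(\xi,t)|\lesssim\Delta\,(t-e(\xi)).
\end{equation}
The labels of the tooth that are alive form closed intervals $\mathcal I(t)$ and $\mathcal I'(t)$, with continuous endpoints. These intervals always intersect. Indeed, they do so as long as the tooth touches $x=0$. If they separated later, then at the last time of contact some label would sit on the shock $j$ in one solution and on the other boundary of the tooth in the other solution. Its two positions would differ by at least $\kappa/2$, contradicting \eqref{eq:XX}.

\paragraph{Step 2: The shock.}
By Step 1, the earlier of the labels $\xi_j^+,\xi_j'^+$ is alive in both solutions, and so is the later of $\xi_j^-,\xi_j'^-$. Comparing the traces with the values carried by these labels, we get
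\[|r_j^\pm-r_j'^\pm|\le C\Delta+L\,\big(g+C\Delta(1+m)\big).\]
Here $L$ bounds $|r_x|$ and $|r'_x|$ between the shocks and these labels. If $m\le100$, then $A_j,A'_j\lesssim\eta$ by \eqref{eq:meet}, so only plateaus are involved and $L\lesssim1$. If $m\ge100$, Lemma~\ref{lem:slope} gives $k_0L\le1.05/m$. The difference $s_j^+-s_j'^+$ is estimated by \eqref{eq:ss}. By \eqref{eq:rh}, $\partial\Lambda/\partial r^\pm=k_0/2+O(\eta)$. Since $\Delta m\le\Delta^{2/5}$ is small, we obtain
\[\dot g\le Cg+C\Delta\quad\text{for }m\le100,\qquad\dot g\le\frac{11}{10}\,\frac gm+C\Delta\quad\text{for }m\ge100 .\]
This gives the first bound in \eqref{eq:one}, and the second one follows.

\paragraph{Step 3: The tooth.}
Let a point $x$ of the intersection carry the label $\xi$ for $U$ and the label $\xi'$ for $U'$. There is a label $\zeta\in\mathcal I\cap\mathcal I'$ between $\xi$ and $\xi'$. By monotonicity, $x$ lies between $X(\zeta,t)$ and $X'(\zeta,t)$. By \eqref{eq:XX}, these two points are at distance $O(\Delta x)$. By Lemma~\ref{lem:slope}, $|r_x|$ and $|r'_x|$ are $O(1/x)$ there. Hence $|r-r'|\lesssim\Delta$ at $x$, and $(P_\Delta)$ bounds $s-s'$.
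\end{proof}

\begin{lemma}[Contraction]\label{lem:contr}
If $(P_\Delta)$ holds and $|B-B'|\le\Delta/8$ in $\Omega$, then $(P_{\Delta/2})$ holds for $t\ge T_0+2R$.
\end{lemma}
\begin{proof}
Fix $(t,x)$ outside the gaps. We compare the sums \eqref{eq:sum} for the two solutions, and we write $m=t-t_j$.

\paragraph{Step 1: Old shocks.}
By \eqref{eq:dbar} and \eqref{eq:age}, in both sums,
\[\beta_j\lesssim\min\big(\bar\delta(t)+\Delta+\eta\Delta m,\ 1/m\big).\]
Let $M'$ be a large constant and $c$ a small one. We set
\[R_1=\min\Big(R,\frac{c\,\bar\delta(t)}{\eta\Delta}\Big)\ \text{ if }\bar\delta(t)\ge M'\Delta,\qquad R_1=0\ \text{ otherwise.}\]
By \eqref{eq:dbar}, we can choose $M'$ and $c$ so that $\delta_j\ge M\Delta$ whenever $0<m\le R_1$. If $R_1=R$, the shocks with $m>R_1$ contribute $O(R^{-2})$. In the two other cases they satisfy $\beta_j\lesssim\min(\Delta+\eta\Delta m,1/m)$, so they contribute $O(\Delta^2+\eta\Delta)$. In all cases, their contribution is $O(\Delta^{6/5}+\eta\Delta)$.

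\paragraph{Step 2: Young shocks.}
Lemma~\ref{lem:one} applies to the shocks with $m\le R_1$. Since $x$ is outside the gaps, the same ones appear in both sums. Let $j$ be one of them, and let $\Gamma,\Gamma'$ be the backward incoming characteristics of $U,U'$ from $(t,x)$.

We follow $\Gamma'$ on $[\tau_j',t]$. Outside the gaps, $|U-U'|\lesssim\Delta$. In the gap of a shock $k$, with $m_k=t-t_k$, estimate \eqref{eq:one} and the bounds on the slopes give
\[|U-U'|\lesssim\beta_k+\Delta(1+m_k)^{1/10}\lesssim\frac1{1+m_k},\]
and the time spent in this gap is $O(\Delta(1+m_k)^{11/10})$. Summing over $k$,
\[\int_{\tau_j'}^t|U-U'|(t',\Gamma'(t'))\,dt'\lesssim\Delta(1+m)^{11/10}.\]
The function $y$ of the solution $U$ is constant along $\Gamma$, and its derivative along $\Gamma'$ is $O(|U-U'|)$. Since $y_x\asymp1$, the same quantity bounds $|\Gamma-\Gamma'|$ at time $\tau'_j$. By \eqref{eq:one} and transversality,
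\[|\tau_j-\tau_j'|\lesssim\Delta(1+m)^{11/10}.\]
Let $\beta=\min(\eta,1/m)$. By \eqref{eq:Jdot}, $|\dot J_j|\lesssim\beta^3/(1+m)$, and by \eqref{eq:one}, $|J_j-J'_j|\lesssim\beta^2\Delta(1+m)^{1/10}$ at equal times. Therefore
\[|J_j(\tau_j)-J_j'(\tau_j')|\lesssim\Delta\,\beta^2(1+m)^{1/10}.\]
The sum of these terms over $j$ is $O(\eta^{9/10}\Delta)$.

\paragraph{Step 3: Conclusion.}
We get $|s-s'|(t,x)\le\Delta/8+C(\eta^{9/10}+\Delta^{1/5})\Delta\le\Delta/2$.
\end{proof}

\begin{proposition}[Comparison]\label{prop:comp}
If $\Delta\le\eta$ and $|B-B'|\le\Delta/8$ in $\Omega$, then $(P_{\Delta/2})$ holds for $t\ge T_0+6R$. In particular, Lemma~\ref{lem:one} applies to the shocks with $\delta_j\ge M\Delta$ and $t_j\ge T_0+7R$.
\end{proposition}
\begin{proof}
Choose $n$ with $2^n\Delta\in[2\eta,4\eta)$. Then $(P_{2^n\Delta})$ holds by \textbf{(B1)}. We apply Lemma~\ref{lem:contr} at the levels $2^n\Delta,\dots,2\Delta,\Delta$. The total loss of time is at most $2R\sum_{k\ge0}2^{-3k/5}\le6R$.
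\end{proof}

The main example is $U'=U(\cdot+1,\cdot)$, with $\Delta=\omega$ and $\Omega=(-\infty,t_*-1]\times[0,\omega^{-7/10}]$. There $|B-B'|\lesssim\eta\omega$ by Lemma~\ref{lem:in}, and we obtain
\begin{equation}\label{eq:shift}
|\sigma(t+1)-\sigma(t)|\le\omega/2 .
\end{equation}
Moreover, let $j$ be a strong switch emitting a shock. Then \eqref{eq:one} compares the shocks $j$ and $j+2$ at equal ages, up to the age $\omega^{-3/5}$. Beyond this age, $\int\beta_j^3\lesssim\omega^{6/5}$. Hence, for the same $v$ and at a time $t$ with $t-t_j\ge2$, the productions of Lemma~\ref{lem:area} satisfy
\begin{equation}\label{eq:prod}
|\Pi_j-\Pi_{j+2}|\lesssim\omega+(t-t_j)^{-3}.
\end{equation}
The last term accounts for the fact that the shock $j$ is one period older.

\section{Separation of the shocks and existence}\label{sec:sep}

\begin{lemma}[Shocks stay apart]\label{lem:sep}
Under \textbf{\upshape(B1)--(B4)}, two shocks on the same branch are at distance greater than $2\kappa$.
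\end{lemma}
\begin{proof}
Suppose that two consecutive shocks $j<k$ are at distance at most $2\kappa$ at time $t$. Let $\xi=\xi_j^-$, $\zeta=\xi_k^+$, $v=v(\xi)$ and $m=t-t_j$.

\paragraph{Step 1: The switch $j$ is strong.}
The labels between $\xi$ and $\zeta$ are alive. By \eqref{eq:plat}, $e(\zeta)-e(\xi)\lesssim\kappa$. Hence $t_k-t_j\le A_j+A_k+C\kappa$, so that $A_j+A_k\gtrsim1$ and $t_k-t_j\le5$. By \eqref{eq:meet} and \eqref{eq:osc}, $d_jm\gtrsim1$. Since $d_j\lesssim\eta$ and $\omega m\le\eta$, it follows that $m\gtrsim1/\eta$ and that $j$ is strong. Thus $k=j+2$.

We translate time so that $t_j=0$ and $t_k=1$. The fan between the two shocks is emitted at a time $\vartheta\in\{\theta,1-\theta\}$. All the labels considered below have age $m+O(1)$. By Lemma~\ref{lem:slope},
\begin{equation}\label{eq:close}
|v(\zeta)-v|\lesssim\kappa/m .
\end{equation}
The same lemma gives the following fact. If some label of a plateau, emitted in $[-2,3]$, is alive, then $\delta_j^2+\omega\lesssim\eta/m$. In that case $r(\cdot,0)$ is constant up to $O(\eta/m)$ on the high plateaus of $[-2,3]$, and likewise on the low ones.

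\paragraph{Step 2: The labels $\xi$ and $\zeta$ belong to the fan.}
Suppose that $\xi$ belongs to the high plateau $(0,\vartheta)$. Then $r_k^-\le v+C\eta/m$, so $a_k\lesssim(\kappa+\eta)/m$ by \eqref{eq:close}, and $A_k\lesssim\kappa+\eta$ by \eqref{eq:meet}. This contradicts $A_k\ge1-e(\zeta)\ge1-\vartheta-C\kappa$. Symmetrically, $\zeta$ does not belong to the low plateau $(\vartheta,1)$. Since $\xi\le\zeta$, both belong to the fan. Then $A_j\ge\vartheta$ and $A_k\ge1-\vartheta$, so \eqref{eq:meet} gives
\[a_j\gtrsim1/m,\qquad a_k\gtrsim1/m .\]

\paragraph{Step 3: Two consecutive periods.}
The label $\xi_j^+$ cannot belong to a high plateau, for this would give $a_j\lesssim\eta/m$. Hence $e_j^+\in[\vartheta-1,0]$. If $e_j^+>\vartheta-1$, then $\xi_j^+$ belongs to a low plateau, on which $r(\cdot,0)\le v-a_j+C\eta/m<v$ and so $Q^v\le0$. In both cases, Lemma~\ref{lem:area} gives
\[\int_{\vartheta-1}^{\vartheta}Q^v(U(t',0))\,dt'\le\int_{e_j^+}^{\vartheta}Q^v(U(t',0))\,dt'\le-\frac cm+\Pi_j .\]
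In the same way $e_k^-\in[1,\vartheta+1]$ and $Q^v\ge0$ on $(e_k^-,\vartheta+1)$. Using \eqref{eq:close}, we get
\[\int_{\vartheta}^{\vartheta+1}Q^v(U(t',0))\,dt'\ge\frac cm-\frac{C\kappa^2}m+\Pi_k .\]
By \textbf{(B3)}, the two integrals over a period differ by $O(\omega)$. Subtracting and using \eqref{eq:prod}, we find $1/m\lesssim\omega+m^{-3}$. This is impossible, since $\omega m\le\eta$ and $m\gtrsim1/\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Suppose that an $\omega$-solution satisfies \textbf{(B1)--(B4)} on $[0,t_*)$. By Lemma~\ref{lem:slope}, $r$ stays Lipschitz continuous away from the centres of the fans. The strengths of the shocks stay positive, since $|\dot a_j|\lesssim a_j\beta_j$. So the solution extends to time $t_*$. By Lemma~\ref{lem:in}, \eqref{eq:shift} and Lemma~\ref{lem:sep}, it satisfies the stronger bounds
\begin{equation}\label{eq:better}
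|U|\lesssim\eta^2,\qquad|s_x|\lesssim\eta\omega+\min(\delta(t),1/x)^3,\qquad|\sigma(t+1)-\sigma(t)|\le\omega/2,
\end{equation}
and its shocks are more than $2\kappa$ apart. These bounds also hold at $t_*=0$.

If $t_*<\eta/\omega$, Lemma~\ref{lem:local} provides a regular continuation. We claim that every regular continuation satisfies \textbf{(B1)--(B4)} for a short while. For \textbf{(B1)}, \textbf{(B4)} and the second half of \textbf{(B3)}, this follows from continuity, and from \eqref{eq:switch} if $t_*$ is a switching time.

For the derivative bounds we use \eqref{eq:local}. At an existing shock, the term $a^3K_r$ is $O(\beta_j^4)$ by Lemma~\ref{lem:slope}. At a new shock it is $O(\delta^3(\delta^2+\omega))$. In both cases it is bounded by a multiple of $\eta\omega+\min(\delta,1/x)^3$. So the second bound in \eqref{eq:better} persists with a larger constant, independent of $\eta$. Since $\delta\lesssim\eta^2$ and $\dot\sigma=\mu s_x(\cdot,0)$, this implies \textbf{(B2)} and the first half of \textbf{(B3)}.

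By connectedness, a solution exists on $[0,\eta/\omega]$, and every $\omega$-solution satisfies \textbf{(B1)--(B4)}. The bound on $s-B$ is part of Lemma~\ref{lem:in}.
\end{proof}

From now on, Sections~\ref{sec:struct} and \ref{sec:comp} apply to all $\omega$-solutions.

\section{Construction of the correctors}\label{sec:corr}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Let $\eta_1=c_1\eta^2$, with $c_1$ small, and let $|b|\le\eta_1$.

\paragraph{Step 1: Approximate correctors.}
We take $r_0=0$. We let $s_0$ vanish up to $x=\omega^{-4/5}$, then go linearly to $b$ over a length $\eta_1/(\eta\omega)$, and then stay equal to $b$. Let $U$ be an $\omega$-solution with this datum on $[0,\eta/\omega]$. Since $y(t,x)\ge ct$, we have $B=b$ for $t\ge\eta/(2\omega)$, if $c_1$ and $\omega$ are small enough. Let $V_b^\omega$ be the translate of $U$ in time by $\lfloor3\eta/(4\omega)\rfloor$. It satisfies $B=b$ for $|t|\le\eta/(5\omega)$.

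\paragraph{Step 2: Passing to the limit.}
If $D(b)=0$, then $\delta\lesssim\omega$ by \eqref{eq:dbar}, and $V_b^\omega$ converges to the constant $W_b=(\Phi_0(b),b)$. We then set $G(b)=\Phi_0(b)$.

If $D(b)\ne0$, we apply Proposition~\ref{prop:comp} to $V_b^\omega$ and $V_b^{\omega'}$, with $\Delta=\max(\omega,\omega')$. It shows that, as $\omega\to0$, the traces, the shocks, and the solutions away from the shocks converge locally uniformly. The limit $W_b$ is $1$-periodic, by the comparison of $V_b^\omega$ with its translate by one period. It satisfies the estimates of Section~\ref{sec:struct} with $\omega=0$, $B=b$ and $\delta\asymp|D(b)|$. Its shocks are $\kappa$ apart and have positive strength, so it is a regular solution. Lemma~\ref{lem:in} gives the second bound in \eqref{eq:decay}.

\paragraph{Step 3: Behaviour at infinity.}
At age $m$, we have $|\dot r_j^\pm|\lesssim m^{-2}$ and $a_j\lesssim1/m$. So $r_j^+$ and $r_j^-$ have a common limit, which they approach at the rate $1/m$. By periodicity it does not depend on $j$, and we denote it by $G^i(b)$ on branch $i$. All the values of $r_b$ are $\Phi_0(b)+O(|D(b)|)$, and hence so is $G(b)$. For $x\ge C/|D(b)|$ no plateau is alive, by Lemma~\ref{lem:slope}, so $r_b$ is monotone in each tooth. The first bound in \eqref{eq:decay} follows.

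\paragraph{Step 4: Properties of $G$.}
By periodicity, $\int_0^1f^i(W^i_b(t,x))\,dt$ does not depend on $x$. Letting $x\to+\infty$ gives \eqref{eq:flux}. Proposition~\ref{prop:comp}, applied to $V_b^\omega$ and $V_{b'}^\omega$ with $\Delta=8|b-b'|$, gives $|s_b(t,0)-s_{b'}(t,0)|\le4|b-b'|$. Since $Df^i(0)$ is invertible, \eqref{eq:flux} shows that $G$ is Lipschitz continuous, with a constant independent of $\eta$. Finally, $W_b(t,0)=(\Phi(t,b),b)+O(|D(b)|^2)$. A Taylor expansion of \eqref{eq:flux} at the state $(\theta\Phi_0(b)+(1-\theta)\Phi_1(b),b)$ gives \eqref{eq:expand}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surv}]
Let $b=B(e,0)$ and $\Delta=\omega^{5/8}$, so that $R=\omega^{-3/8}$. Both $v$ and $G^i(b)$ are equal to $\Phi_0^i(b)+O(|D(b)|+\omega)$. We may therefore assume that
\[|D(b)|\ge C\Big(\Delta+\frac1{t-e}\Big)\]
with $C$ large. Then the switches near $e$ satisfy $\delta_j\ge M\Delta$, and the plateaus near $e$ have been absorbed by time $t$. Hence our characteristic belongs to a fan, and $v$ lies between the traces $r_j^-(t)$ and $r_{j+2}^+(t)$ of the two adjacent shocks.

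On $\Omega=[e-9R,\min(t,e+2R)]\times[0,C_1R]$ we have $|B-b|\lesssim\eta\omega R=\eta\Delta$. We apply Proposition~\ref{prop:comp} to $U$ and an integer translate of $V_b^{\omega'}$, and we let $\omega'\to0$. Let $k\in\{j,j+2\}$ and $m=\min(t-t_k,R)$. At age $m$, the traces $r_k^\pm$ of $U$ differ from those of $W_b$ by $O(\Delta R^{1/10})$. The latter differ from $G^i(b)$ by $O(1/m)$. After age $m$, the traces of $U$ vary by $O(1/m)$, by Lemma~\ref{lem:slope} iii). Since $\Delta R^{1/10}\le\omega^{3/8}$ and $1/m\lesssim\omega^{3/8}+1/(t-e)$, the proposition follows.
\end{proof}

\begin{remark}\label{rem:layer}
In Theorem~\ref{thm:conv}, let $n_\eps$ be integers such that $\eps n_\eps\to t\in(0,T)$, and let $b=\bar s(t,0)$. Then $U^\eps(\eps(n_\eps+\cdot),\eps\,\cdot)\to W_b$ in $L^1_{\rm loc}$. Indeed, in these variables $B\to b$ locally uniformly, by Section~\ref{sec:conv}. If $D(b)\ne0$, Proposition~\ref{prop:comp} applies with an arbitrarily small fixed $\Delta$. If $D(b)=0$, the claim follows from \eqref{eq:dbar} and Lemma~\ref{lem:in}.
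\end{remark}

\section{Proof of Theorem~\ref{thm:valve}}\label{sec:valve}

\begin{proof}[Proof of Theorem~\ref{thm:valve}]
Branch $1$ is the half-line $x>0$. Branch $2$ is the half-line $x<0$, after the reflection $(x,u)\mapsto(-x,-u)$. Let $w(\rho)=\int_{\rho_0}^\rho\sqrt{p'(z)}\,dz/z$. On each branch,
\[r=u+w(\rho),\qquad s=u-w(\rho),\qquad\lambda=u+\sqrt{p'},\qquad-\mu=u-\sqrt{p'} .\]
The assumptions on $p$ give \textbf{(A1)} and \textbf{(A2)}. The open and the closed valve correspond respectively to
\[\Phi_0(s)=(-s^2,-s^1),\qquad\Phi_1(s)=(-s^1,-s^2),\]
where superscripts denote branches. So $D(s)=(s^1-s^2,s^2-s^1)$, and \textbf{(A3)} and \textbf{(A4)} hold.

For both laws, the mass fluxes into the two branches sum to zero. By \eqref{eq:flux}, the same is true for the effective law. Let $b=\bar s(t,0)$ and $z=b^1-b^2$. By \eqref{eq:expand},
\[u^1=\frac{G^1(b)+b^1}2=\frac\theta2\,z+O(|z|^2),\qquad w(\rho^2)-w(\rho^1)=\frac{G^2(b)-G^1(b)+z}2=(1-\theta)z+O(|z|^2).\]
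Since $dp=\rho\sqrt{p'}\,dw$ and $q=\rho^1u^1$, eliminating $z$ gives \eqref{eq:darcy}.
\end{proof}

\appendix
\section{Proof of a technical result}

Results of the following kind are classical for piecewise $C^1$ data \cite{ly}. We need a Lipschitz version, with $\eps=1$.

\begin{lemma}[Local existence]\label{lem:local}
At time $t_*$, consider small data that are Lipschitz continuous between finitely many shocks \eqref{eq:rh}, located at distinct positive points. Assume that they satisfy the junction law in force just before $t_*$. Then they have a regular continuation on some interval $[t_*,t_*+h]$. For every regular continuation and every $x_*\ge0$,
\begin{equation}\label{eq:local}
\limsup_{(t,x)\to(t_*,x_*),\ t>t_*}|s_x|\lesssim K_s+a^3K_r .
\end{equation}
Here $K_s$ and $K_r$ are Lipschitz constants of the data $s$ and $r$ on either side of $x_*$, in a neighbourhood of this point. The number $a$ is the strength of the shock present or emitted at $(t_*,x_*)$, and $a=0$ if there is none. If $x_*=0$, maxima over the branches are understood.
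\end{lemma}

\begin{proof}
By finite speed of propagation, we may treat each point $x_*$ separately and freeze the data outside a small neighbourhood of it. If $x_*>0$ carries no shock, this is the classical Cauchy problem for \eqref{eq:diag}. Otherwise we use a fixed point. If $x_*=0$ and $t_*$ is a switching time, we first solve \eqref{eq:switch}, which tells us on which branches a shock is emitted.

On a branch with a shock, let $U^+$ be the Lipschitz solution whose datum is the one ahead of the shock, continued by a constant. We call \emph{rear datum} the datum behind the shock, continued by a constant. For a new shock, this is the constant state given by \eqref{eq:switch}. On a branch without a shock, the rear datum is the datum itself.

Let $\mathcal K$ be the set of $K$-Lipschitz functions $\tilde s$, one on each branch involved, that agree with the rear datum at time $t_*$. This set is convex, and compact for local uniform convergence. Given $\tilde s\in\mathcal K$, we perform three operations.
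\begin{enumerate}
\item We solve $\tilde r_t+\lambda(\tilde r,\tilde s)\tilde r_x=0$ by characteristics, starting from the rear datum. If $x_*=0$, the boundary value is $\Phi(t,\tilde s(t,0))$, and a downward jump is filled with a fan. For small $h$ the characteristics do not cross, by the differential equation in the proof of Lemma~\ref{lem:two}. Outside the fans, $|\tilde r_x|\lesssim K_r+K$.
\item If there is a shock, we solve $\dot\gamma=\Lambda(\tilde r,U^+)$ with $\gamma(t_*)=x_*$.
\item We define a new function by transport with speed $-\mu(\tilde r,\tilde s)$. Its values are given by the rear datum at time $t_*$, and by $s^++\psi\,(\tilde r-r^+)^3$ on $\gamma$. Ahead of $\gamma$, we continue it as a constant in $x$.
\end{enumerate}
For small $h$, the integral of $|\tilde r_x|+|\tilde s_x|$ along an incoming characteristic is bounded by a constant independent of $K$. This remains true across a fan, in which $\tilde r$ is monotone and which is crossed transversally. So the transport multiplies Lipschitz constants by a bounded factor. Along $\gamma$, the time derivatives of $\tilde r$ and $r^+$ are $O(a(K_r+K))$ for small $h$, because the characteristic speeds differ from $\Lambda$ by $O(a)$. Therefore the new function has Lipschitz constant at most
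\begin{equation}\label{eq:K}
C\big(K_s+a^3(K_r+K)\big).
\end{equation}
Since $a$ is small, this is at most $K$ as soon as $K>2C(K_s+a^3K_r)$. The map from $\mathcal K$ to itself so defined is continuous, by the continuous dependence of characteristics on the coefficients. By the Schauder--Tychonoff theorem, it has a fixed point. Gluing $(\tilde r,\tilde s)$ and $U^+$ along $\gamma$ gives a regular continuation.

Finally, consider any regular continuation. The same computation bounds the local Lipschitz constant $K$ of $s$ at $(t_*,x_*)$, which is finite, by \eqref{eq:K}. Absorbing the term $Ca^3K$ gives \eqref{eq:local}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{alb} Y. Achdou and C. Le Bris. Homogenization of some periodic Hamilton--Jacobi equations with defects. \emph{Comm. Partial Differential Equations}, 48, 2023.
\bibitem{at} Y. Achdou and N. Tchou. Hamilton--Jacobi equations on networks as limits of singularly perturbed problems in optimal control: dimension reduction. \emph{Comm. Partial Differential Equations}, 40, 2015.
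\bibitem{cfm} P. Cardaliaguet, N. Forcadel and R. Monneau. A class of germs arising from homogenization in traffic flow on junctions. arXiv:2311.11709.
\bibitem{cxz} G.-Q. Chen, W. Xiang and Y. Zhang. Weakly nonlinear geometric optics for hyperbolic systems of conservation laws. arXiv:1205.5930.
\bibitem{chs} R. M. Colombo, M. Herty and V. Sachers. On $2\times2$ conservation laws at a junction. \emph{SIAM J. Math. Anal.}, 40, 2008.
\bibitem{cffr} A. Corli, M. Figiel, A. Futa and M. D. Rosini. Coupling conditions for isothermal gas flow and applications to valves. arXiv:1706.08782.
\bibitem{daf} C. M. Dafermos. \emph{Hyperbolic Conservation Laws in Continuum Physics}. Fourth edition, Springer, 2016.
\bibitem{fsz} N. Forcadel, W. Salazar and M. Zaydan. Specified homogenization of a discrete traffic model leading to an effective junction condition. \emph{Commun. Pure Appl. Anal.}, 17, 2018.
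\bibitem{gim} G. Galise, C. Imbert and R. Monneau. A junction condition by specified homogenization and application to traffic lights. \emph{Anal. PDE}, 8, 2015. arXiv:1406.5283.
\bibitem{gm} M. Garavello and F. Marcellini. A Riemann solver at a junction compatible with a homogenization limit. arXiv:1712.07677.
\bibitem{gl} J. Glimm and P. D. Lax. Decay of solutions of systems of nonlinear hyperbolic conservation laws. \emph{Mem. Amer. Math. Soc.}, 101, 1970.
\bibitem{im} C. Imbert and R. Monneau. Flux-limited solutions for quasi-convex Hamilton--Jacobi equations on networks. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 50, 2017.
\bibitem{lax} P. D. Lax. Development of singularities of solutions of nonlinear hyperbolic partial differential equations. \emph{J. Math. Phys.}, 5, 1964.
\bibitem{ly} T.-T. Li and W.-C. Yu. \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}. Duke University Mathematics Series V, 1985.
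\bibitem{qu} P. Qu. Time-periodic solutions to quasilinear hyperbolic systems with time-periodic boundary conditions. \emph{J. Math. Pures Appl.}, 139, 2020.
\bibitem{whi} G. B. Whitham. \emph{Linear and Nonlinear Waves}. Wiley, 1974.
\bibitem{yuan} Y. Yuan. Nonlinear effects of incoming time-periodic boundary conditions on shock waves for scalar conservation laws. arXiv:2510.26153.
\bibitem{zqy} X. Zhang, P. Qu and H. Yu. Time-periodic transonic shock solution in divergent nozzles. arXiv:2501.15212.
\end{thebibliography}

\end{document}
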